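\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newcounter{citedtheorems}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{thm-lit}[citedtheorems]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{conv}[defn]{Convention}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{expl}[defn]{Example}

\newcommand{\br}{\vspace{2mm}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Depth of independence \\ and cycles of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malliaris proved that if the edge relation of a definable graph is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$, then the ambient theory has Shelah's strong order property $SOP_3$. We give a short proof from the definitions. By sorting the parts of a forbidden configuration modulo $3$, we write down a single formula which has an infinite chain and no $3$-cycle. The argument uses no indiscernibles and no characterization of $SOP_3$, and for $m$ sets it requires independence only to depth $\lceil 2m/3 \rceil$ rather than $m-1$.
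\end{abstract}

\maketitle

\section{Introduction}

The properties $I^m_k$, Definition \ref{depth} below, measure how close a definable graph comes to containing a random $m$-partite graph. They ask for $m$ infinite sets, each of which is independent over any $k-1$ of the others at once. Malliaris introduced them in \cite{mal}, whose main theorem says that a failure of independence at the last step is always accompanied by order.

\begin{thm-lit} \label{mal-thm} \emph{(Malliaris, \cite{mal}:Theorem 7.7)}
Let $R$ be a symmetric formula of $T$ and let $2 \leq n < \omega$. If $R$ is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$, then $T$ has $SOP_3$.
\end{thm-lit}

The proof in \cite{mal} finds a finite forbidden configuration with $n+1$ parts, and builds an array of approximations to it, divided into blocks. It defines a relation $<_\ell$ on blocks and shows that $<_\ell$ omits certain tournaments, the pseudo-$(n+1)$-loops, since one could reassemble the configuration by taking one part from each of $n+1$ blocks. A further argument is then needed to get from $n+1$ down to $3$. It passes to indiscernible sequences, defines two formulas with $n$-tuples of blocks as parameters, and invokes the two-formula characterization of $SOP_3$ in \cite{ShUs}:Fact 1.3.

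Our proof reassembles the configuration from three blocks, whatever the value of $n$. Color the parts by their indices modulo $3$. We ask that parts of the same color be correctly joined \emph{within} each block, and that each color be correctly joined to the next color in all \emph{later} blocks. A new vertex may then ignore an entire color, so the blocks can be built. Any two colors are equal or consecutive, so a $3$-cycle of blocks would contain the forbidden configuration. This is already the definition of $SOP_3$. The pseudo-loops, the indiscernibles and the two-formula characterization all drop out, and compactness is the only tool that remains.

Several ingredients come from earlier work. The forbidden configuration and the vertex-by-vertex construction are from \cite{mal}, and for $n=2$ our formula is the relation $<_\ell$ of that paper. Unwinding a forbidden graph along a cyclic partition is the idea behind the helix maps of Mutchnik \cite{mut1}, \cite{mut2}, who uses them to characterize $NSOP_n$ and traces that characterization to Malliaris. Fujita (\cite{fujita}:Proposition 3.15) collects the parts of a complete multipartite graph into three groups to show that the generic multipartite graph omitting it has $SOP_3$. What we add is that a three-group construction can be carried out inside an arbitrary family witnessing $I^{n+1}_n$, where it replaces the second half of the original proof and weakens the hypothesis. We know of no earlier proof of Theorem \ref{mal-thm} along these lines.

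Section \ref{section:prelim} gives the definitions and Section \ref{section:main} the proof. The other two sections are not needed for it. Section \ref{section:symmetry} shows that the theorem is false for asymmetric $R$. Section \ref{section:density} notes that the counting and density results of \cite{mal} follow from classical arguments, without the regularity lemma.

\section{Preliminaries} \label{section:prelim}

\begin{conv} \label{notation} \emph{(Conventions)}
\begin{enumerate}
\item $T$ is a complete theory, and we work in a sufficiently saturated model of $T$.
\item $R(x;y)$ is a formula with $\ell(x)=\ell(y)$. An \emph{element} is a tuple of this length.
\item Unless we say otherwise, $R$ is symmetric, like the edge relations of \cite{mal}:Convention 2.1.
\end{enumerate}
\end{conv}

\begin{defn} \label{depth} \emph{(\cite{mal}:Definition 7.2)}
\begin{enumerate}
\item $A$ is \emph{independent over} $B$ if for all disjoint finite $\eta, \nu \subseteq B$, some $a \in A$ satisfies $R(a;b)$ for all $b \in \eta$ and $\neg R(a;b)$ for all $b \in \nu$.
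\item Let $2 \leq k \leq m$. The formula $R$ is $I^m_k$ if there are disjoint infinite sets $A_0, \dots, A_{m-1}$, each independent over the union of any $k-1$ of the others.
\end{enumerate}
\end{defn}

Independence over a set implies independence over its subsets, so $I^m_k$ implies $I^m_{k'}$ for $2 \leq k' \leq k$.

\begin{obs} \label{fresh}
If $A$ is independent over an infinite set $B$, then for each $\eta, \nu$ there are infinitely many $a$ as in Definition \ref{depth}(1).
\end{obs}

\begin{proof}
Any $N$ further elements of $B$ can be distributed between $\eta$ and $\nu$ in $2^N$ ways, and no two of these have a common witness.
\end{proof}

\begin{defn} \label{sop3} \emph{(Shelah, \cite{Sh500}:Definition 2.5)}
$T$ has $SOP_3$ if there are a formula $\theta(\bar{x};\bar{y})$ and tuples $\langle \bar{a}^t : t<\omega \rangle$ such that:
\begin{enumerate}
\item $\theta(\bar{a}^s;\bar{a}^t)$ holds whenever $s<t$;
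\item $\theta(\bar{x};\bar{y}) \land \theta(\bar{y};\bar{z}) \land \theta(\bar{z};\bar{x})$ is inconsistent.
\end{enumerate}
\end{defn}

\section{Three colors} \label{section:main}

Theorem \ref{mal-thm} follows from the next result on taking $m=n+1$, since then $k \leq n$.

\begin{theorem} \label{main}
Let $3 \leq m < \omega$ and $k = m - \lfloor m/3 \rfloor = \lceil 2m/3 \rceil$. If $R$ is $I^m_k$ but not $I^m_m$, then $T$ has $SOP_3$.
\end{theorem}

\begin{proof}
Let $A_0, \dots, A_{m-1}$ witness $I^m_k$.

\br
\noindent\emph{Step 1: A forbidden configuration.}
\br

Let $\Gamma$ be the countable random $m$-partite graph. Its parts $\Gamma_0, \dots, \Gamma_{m-1}$ are infinite, and each is independent over the union of the others with respect to adjacency. Call $(u,v)$ a \emph{cross pair} if $u$ and $v$ lie in different parts. For such a pair, let $R_{uv}$ be $R$ if $u,v$ are adjacent and $\neg R$ if not. By symmetry, $R_{uv}(x;y)$ is equivalent to $R_{vu}(y;x)$.

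Suppose elements $\langle b_v : v \in \Gamma \rangle$ satisfied $R_{uv}(b_u;b_v)$ for all cross pairs. They would be distinct, because for $u \neq v$ some vertex in a part containing neither is adjacent to $u$ and not to $v$. The sets $\{ b_v : v \in \Gamma_i \}$ would then witness $I^m_m$. So by compactness there is a finite $V \subseteq \Gamma$ such that
\begin{equation} \label{forbidden}
\bigwedge_{(u,v)} R_{uv}(x_u;x_v) \quad \mbox{is inconsistent.}
\end{equation}
Here and below, $(u,v)$ ranges over the cross pairs of $V$. Give each $v \in V \cap \Gamma_i$ the \emph{color} $c(v) = i \bmod 3$, an element of $\mathbb{Z}/3\mathbb{Z}$.

\br
\noindent\emph{Step 2: The sequence.}
\br

Order $V$ arbitrarily and $\omega \times V$ lexicographically. By induction on $(t,v)$ we choose distinct elements $a^t_v$, with $a^t_v \in A_i$ when $v \in \Gamma_i$, so that
\begin{equation} \label{rule}
R_{uv}(a^s_u; a^t_v) \quad \mbox{whenever } (s,u) < (t,v) \mbox{ and } c(v) - c(u) \in \{0,1\}.
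\end{equation}
Consider the stage $(t,v)$, where $v \in \Gamma_i$. Condition (\ref{rule}) prescribes an edge or a non-edge from $a^t_v$ to each of finitely many distinct earlier elements. These lie in sets $A_j$ with $j \neq i$ and $j \not\equiv i+1 \pmod 3$, and the number of such $j$ is at most $m - 1 - \lfloor m/3 \rfloor = k-1$. By $I^m_k$ and Observation \ref{fresh}, infinitely many elements of $A_i$ meet the prescription. Take one which has not yet been used.

\br
\noindent\emph{Step 3: The formula.}
\br

For $\bar{x} = \langle x_v : v \in V \rangle$ and $\bar{y} = \langle y_v : v \in V \rangle$, let
\[ \theta(\bar{x};\bar{y}) \;:=\; \bigwedge_{c(v) = c(u)} R_{uv}(x_u;x_v) \;\land \bigwedge_{c(v) = c(u)+1} R_{uv}(x_u;y_v). \]
Put $\bar{a}^t = \langle a^t_v : v \in V \rangle$. If $s<t$ then $\theta(\bar{a}^s;\bar{a}^t)$ holds: the first conjunction is (\ref{rule}) within $\bar{a}^s$, up to symmetry, and the second is (\ref{rule}) between $\bar{a}^s$ and $\bar{a}^t$.

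Finally, suppose that tuples $\bar{b}^0, \bar{b}^1, \bar{b}^2$ satisfy $\theta(\bar{b}^r;\bar{b}^{r+1})$ for all $r \in \mathbb{Z}/3\mathbb{Z}$. Set $d_v = b^{c(v)}_v$ for $v \in V$. Given a cross pair $(u,v)$, we may assume, after exchanging $u$ and $v$ if necessary, that $c(v) - c(u) \in \{0,1\}$. In either case $R_{uv}(d_u;d_v)$ is a conjunct of $\theta(\bar{b}^{c(u)};\bar{b}^{c(u)+1})$. Thus $\langle d_v : v \in V \rangle$ realizes the conjunction in (\ref{forbidden}), a contradiction. So $\theta$ witnesses $SOP_3$.
\end{proof}

\begin{rmk}
The witness $\theta$ is a conjunction of instances of $R$ and $\neg R$. The depth $\lceil 2m/3 \rceil$ is smaller than $m-1$ as soon as $m \geq 6$; we do not claim that it is optimal.
\end{rmk}

\section{The role of symmetry} \label{section:symmetry}

In \cite{mal}, symmetry appears among the conventions on graphs and is used in Step 3 of the proof of Theorem 7.7, but it is not repeated in the statement of that theorem. The following example shows that the statement must be read as including it.

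\begin{expl}
For each $n \geq 2$, there is a theory without $SOP_3$ in which some asymmetric formula $R$ is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$.
\end{expl}

\begin{proof}
Take the random graph, with edge relation $E$, and name distinct vertices $p_{ij}$ for $0 \leq i,j \leq n$, $i \neq j$. The resulting theory is simple, and simple theories do not have $SOP_3$ (\cite{Sh500}, \S 2). Let $D_{ij}$ be the set of unnamed vertices whose only named neighbor is $p_{ij}$, and let $A_i = \bigcup_{j \neq i} D_{ij}$. Define
\[ R(x;y) \;:=\; E(x,y) \land \bigvee_{i,j,l \text{ distinct}} \left( x \in D_{ij} \land y \in A_l \right). \]
By the extension axioms, $D_{ij}$, and hence $A_i$, is independent over $\bigcup_{l \neq i,j} A_l$ with respect to $R$. So $A_0, \dots, A_n$ witness $I^{n+1}_n$.

If $R$ were $I^{n+1}_{n+1}$, we could successively choose $b_0, \dots, b_n$, one from each witnessing set, with $R(b_t;b_s)$ for all $s<t$. Since $R$ holds only between different sets $A_l$, the elements $b_0, \dots, b_{n-1}$ would lie in $n$ different such sets. But $b_n$ lies in a unique $D_{ij}$, and $R(b_n;y)$ confines $y$ to the $n-1$ sets $A_l$ with $l \neq i,j$.
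\end{proof}

\section{Counting and density} \label{section:density}

For completeness we turn to Theorem 4.8 and Conclusion 5.4 of \cite{mal}, which are proved there using Szemer\'edi's regularity lemma. The arguments below are standard and we claim no novelty for them. The first is the double count of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}, and the second is the usual greedy argument in a regular pair, as in \cite{rsurvey}.

Given a formula $\vp$, write $P_1(y)$ for $\exists x\, \vp(x;y)$ and $P_2(y,z)$ for $\exists x (\vp(x;y) \land \vp(x;z))$. Let $\alpha(n)$ be the greatest number of unordered pairs failing $P_2$ in an $n$-element subset of $P_1$. An \emph{infinite empty pair} consists of two infinite subsets of $P_1$ with no $P_2$-edges between them. Theorem 4.8 of \cite{mal} says that if $\vp$ is simple unstable and there is no such pair, then $\alpha(n) = o(n^2)$.

\begin{propn}
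For any $\vp$, if there is no infinite empty pair, then there is $t \geq 1$ such that $\alpha(n) \leq n^{2-1/t} + tn/2$ for all $n$.
\end{propn}

\begin{proof}
By compactness, the graph $\neg P_2$ on $P_1$ contains no $K_{t,t}$ for some $t$. Take an $n$-vertex subgraph, with degrees $d_v$ and average degree $d$. Any $t$ vertices have fewer than $t$ common neighbors, so $\sum_v \binom{d_v}{t} \leq t \binom{n}{t}$, whence $\sum_v \max(d_v - t, 0)^t \leq t n^t$. By convexity, $d - t \leq t^{1/t} n^{1-1/t} \leq 2n^{1-1/t}$. The subgraph has $nd/2$ edges.
\end{proof}

The \emph{density} of a pair $(X,Y)$ of finite sets is the proportion of $X \times Y$ on which $R$ holds. The pair is \emph{$\epsilon$-regular} if passing to subsets of sizes at least $\epsilon|X|$ and $\epsilon|Y|$ always changes the density by less than $\epsilon$. In the next statement $R$ need not be symmetric.

\begin{propn} \label{density}
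Let $0 < \delta < 1$. The following are equivalent:
\begin{enumerate}
\item For all $\epsilon > 0$ and $N$, there is an $\epsilon$-regular pair of disjoint sets with $|X|=|Y| \geq N$ and density within $\epsilon$ of $\delta$.
\item $R$ has the independence property.
\end{enumerate}
\end{propn}

\begin{proof}
(1) $\rightarrow$ (2) Let $\gamma = \min(\delta, 1-\delta)/2$. Given $k \geq 1$, take a nonempty pair as in (1) with $\epsilon < \gamma^k/2$. Suppose $X' \subseteq X$ and $|X'| \geq \epsilon|X|$. As $\delta - 2\epsilon > \gamma$, regularity implies that fewer than $\epsilon|Y|$ elements of $Y$ have fewer than $\gamma|X'|$ neighbors in $X'$. The same holds for non-neighbors. Now suppose $j<k$ and each of the $2^j$ patterns of $R$ over $y_1, \dots, y_j \in Y$ has at least $\gamma^j|X|$ realizations in $X$. All but at most $2^{j+1}\epsilon|Y| < |Y|$ choices of $y_{j+1}$ give the same property for $j+1$. By induction, all $2^k$ patterns over some $y_1, \dots, y_k$ are realized.

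(2) $\rightarrow$ (1) By compactness and Observation \ref{fresh}, every finite bipartite graph is induced by $R$ between two disjoint sets. Consider a random one with sides of size $N$ and edge probability $\delta$. By the Chernoff--Hoeffding bound, the probability that some pair of subsets of sizes at least $\epsilon N$ has density at distance at least $\epsilon/2$ from $\delta$ is at most $2 \cdot 4^N \exp(-\epsilon^4 N^2/2)$. This is less than $1$ for large $N$.
\end{proof}

By a theorem of Shelah (\cite{Sh:c}, Theorem II.4.7), if $T$ lacks the strict order property, then a formula has the order property just in case it has the independence property. For such $T$, condition (1) of Proposition \ref{density}, for some $\delta$ or for every $\delta$, is therefore equivalent to the order property for $R$. This is Conclusion 5.4 of \cite{mal}.

\begin{thebibliography}{50}

\bibitem{fujita}
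Fujita, ``A note on generic $n$-partite graphs,'' (2026) arXiv:2606.11540.

\bibitem{rsurvey}
Koml\'os and Simonovits, ``Szemer\'edi's Regularity Lemma and its applications in graph theory,'' Combinatorics, Paul Erd\H{o}s is Eighty, vol. 2, Budapest (1996) 295--352.

\bibitem{kst}
K\H{o}v\'ari, S\'os and Tur\'an, ``On a problem of K. Zarankiewicz,'' Colloquium Mathematicum 3 (1954) 50--57.

\bibitem{mal}
Malliaris, ``Edge distribution and density in the characteristic sequence,'' Annals of Pure and Applied Logic 162 (2010) 1--19. Numbering follows the 2009 preprint, arXiv:0909.2467.

\bibitem{mut1}
Mutchnik, ``Approximations of the strict order property,'' (2025) arXiv:2509.14517.

\bibitem{mut2}
Mutchnik, ``Some applications of the real strict order property hierarchy,'' (2026) arXiv:2606.28740.

\bibitem{Sh:c}
Shelah, \emph{Classification Theory and the number of non-isomorphic models}, revised edition. North-Holland, 1990.

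\bibitem{Sh500}
Shelah, ``Toward classifying unstable theories,'' Annals of Pure and Applied Logic 80 (1996) 229--255.

\bibitem{ShUs}
Shelah and Usvyatsov, ``More on ${\rm SOP}_1$ and ${\rm SOP}_2$,'' Annals of Pure and Applied Logic 155 (2008) 16--31.

\end{thebibliography}
\end{document}
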